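# Cyclotomic BMW algebras with arbitrary parameters over arbitrary commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodman determined the structure of cyclotomic and degenerate cyclotomic BMW algebras with non-admissible parameters over an integral domain, under a torsion-freeness hypothesis. We prove a structure theorem with no hypotheses. The ground ring and the parameters are arbitrary, and the cyclotomic relation may be replaced by any ideal of polynomials. The algebra is a direct sum of tensor powers of two explicit commutative rings. This determines its torsion and gives necessary and sufficient conditions for flatness, freeness and cellularity. We also prove Goodman's conjecture on affine BMW algebras with $q^2=1$, in a form valid over every commutative ring.

## 1. Introduction

### 1.1. The algebras

Let $S$ be a commutative ring with elements $\omega_a$ ($a\ge0$). We treat two cases together.

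- **Quantum case.** Here $q,\rho\in S^\times$, $z=q-q^{-1}$, $\rho-\rho^{-1}=z(\omega_0-1)$, and $P=S[y^{\pm1}]$.
- **Degenerate case.** Here $z=0$, $\rho=1$, and $P=S[y]$.

Let $\widehat A_n$ be the affine or degenerate affine BMW algebra [HO, N], normalized as in [G, §2]. It has generators $g_i^{\pm1},e_i$ for $1\le i<n$. The $g_i$ satisfy the braid relations, $g_i,e_i$ commute with $g_j,e_j$ for $|i-j|\ge2$, and
$$
\begin{gathered}
g_i-g_i^{-1}=z(1-e_i),\qquad g_ie_i=e_ig_i=\rho^{-1}e_i,\qquad e_i^2=\omega_0e_i,\\
e_ie_je_i=e_i,\qquad g_ig_je_i=e_je_i=e_jg_ig_j\qquad(|i-j|=1).
\end{gathered}
$$
We call all these the *BMW relations*, and write $g=g_1$, $e=e_1$.

In the quantum case there is a further invertible generator $y$, commuting with $g_i,e_i$ for $i\ge2$. With $x=gyg$, it satisfies $xy=yx$ and $xye=e=exy$.

In the degenerate case there are further commuting generators $y=y_1$, $x=y_2,\dots,y_n$. Here $y_j$ commutes with $g_i,e_i$ for $j\ne i,i+1$, and
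$$g_iy_i-y_{i+1}g_i=e_i-1=y_ig_i-g_iy_{i+1},\qquad e_i(y_i+y_{i+1})=0=(y_i+y_{i+1})e_i.$$

In both cases $ey^ae=\omega_ae$ for $a\ge0$. The algebra is generated by $P$ and the $g_i^{\pm1},e_i$, and has an anti-involution $*$ fixing the generators.

For an ideal $I\subseteq P$, put
$$A_n(I)=\widehat A_n/\widehat A_nI\widehat A_n .$$
Let $J_n(I)$ be the ideal generated by the $e_i$, and let $H_n(I)=A_n(I)/J_n(I)$. Then $\widehat H_n=H_n(0)$ is the (degenerate) affine Hecke algebra.

Call $p\in S[y]$ *cyclotomic* if it is monic of degree $r\ge1$ and, in the quantum case, $p(0)$ is a unit. The cyclotomic BMW algebras are the algebras $A_n(p)=A_n(pP)$. The polynomial $p$ is *admissible* if $e,ye,\dots,y^{r-1}e$ are linearly independent in $A_2(p)$. It is *split* if it is a product of monic linear factors. Put
$$b_n=(2n-1)!!-n!.$$
Cellularity is meant in the sense of [G, Definition 6.1].

### 1.2. Previously known results

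For admissible $p$, the algebra $A_n(p)$ is free of rank $r^n(2n-1)!!$. In the degenerate case this is due to Ariki, Mathas and Rui [AMR]; see [G, §3] when $2$ is not invertible. In the quantum case it is due to Goodman and Hauschild Mosley [GHM], to Rui, Xu and Si [RX, RS], and over arbitrary commutative rings to Wilcox and Yu [WY].

For non-admissible parameters, Goodman [G, Theorems 5.12 and 6.4] assumes that $S$ is a domain, that $p$ is split, and that

> **(T)** the $S$-module $A_2(p)e$ is torsion-free.

He proves that $A_n(p)$ is cellular, embeds in $A_{n+1}(p)$, and has rank $r^nn!+d^nb_n$, where $d$ is the rank of $A_2(p)e$.

Savage and Webster [SW] treat the cyclotomic Brauer and Kauffman categories with arbitrary parameters over a field, with $2$ invertible in the Brauer case. They compute the minimal polynomial of the dot and reduce to the admissible case. The recent work on cyclotomic quotients in [BSW, GRS] uses the admissible basis theorem. In all these results the algebras or morphism spaces are free over the ground ring.

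Goodman also characterized the affine parameters for which an admissible polynomial exists, over an algebraically closed field with $q^2\ne1$ [G, Theorem 7.9]. He conjectured the same result for $q^2=1$ [G, Conjecture 7.11].

For $q^2\ne1$, Rui [R] labelled the finite-dimensional simple $\widehat A_n$-modules over an algebraically closed field by simple modules of affine Hecke algebras. He left open which labels occur.

### 1.3. New results

We define $S$-linear maps $\omega:P\to S$ and $\sigma:P\to P$. Put $\omega(y^a)=\omega_a$ for $a\ge0$, $\sigma(1)=\rho^{-1}$, and
$$
\sigma(yf)=\begin{cases}-y\,\sigma(f)-f+\omega(f)&\text{(degenerate)},\\ y^{-1}\bigl(\sigma(f)-zf+z\,\omega(f)\bigr)&\text{(quantum)}.\end{cases}\tag{1}
$$
This defines both maps on $S[y]$. In the quantum case, induction gives
$$\sigma(y^a)\in\rho y^{-a}+\sum_{|j|<a}Sy^j\qquad(a\ge1).\tag{2}$$
So the equations $\omega(\sigma(y^a))=\rho^{-1}\omega_a$ define $\omega_{-a}=\omega(y^{-a})$ recursively. Reading (1) backwards then defines $\sigma(y^{-a})$, so that (1) holds for all $f\in P$.

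In the quantum case put $\mathfrak k=0$. In the degenerate case let $\mathfrak k\subseteq S$ be the ideal generated by
$$\kappa_a=2\omega_{2a+1}+\omega_{2a}-\sum_{i=0}^{2a}(-1)^i\omega_i\omega_{2a-i}\qquad(a\ge0).$$
For an ideal $I\subseteq P$, put
$$\mathfrak c=\mathfrak k+\omega(I),\qquad \mathfrak a=I+\sigma(I)+\mathfrak cP.$$
Lemma 4.2 shows that $\mathfrak a$ is an ideal, and that $\mathfrak a=(p,\sigma(p))+\mathfrak cP$ when $I=pP$.

**Theorem A.** *Let $S$, the parameters and the ideal $I$ be arbitrary, and let $n\ge1$.*

1. *The explicit words of §3 give an isomorphism of $S$-modules*
$$\bigl((P/I)^{\otimes n}\bigr)^{\oplus n!}\ \oplus\ \bigl((P/\mathfrak a)^{\otimes n}\bigr)^{\oplus b_n}\ \xrightarrow{\ \sim\ }\ A_n(I).$$
*It carries the second summand onto $J_n(I)$. Also, $f\mapsto fe$ induces $P/\mathfrak a\cong A_2(I)e$.*
2. *The natural map $J_n(I)\to J_n(\mathfrak a)$ is bijective, and $A_n(I)\cong H_n(I)\times_{H_n(\mathfrak a)}A_n(\mathfrak a)$ as algebras.*
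3. *The natural map $A_n(I)\to A_{n+1}(I)$ is injective.*
4. *For $n\ge3$, the idempotent $\eta=e_{n-1}e_{n-2}$ satisfies $\eta A_n(I)\eta\cong A_{n-2}(\mathfrak a)$.*

Goodman's rank formula is the special case in which $P/\mathfrak a$ is free over a domain.

**Example.** Take the degenerate case with $S=\mathbb Z$, $\omega_0=1$, $\omega_a=0$ for $a>0$, and $p=y(y-u)$. Then $\mathfrak c=0$ and $\sigma(p)=p+(2u-1)y$. Hence $P/\mathfrak a\cong\mathbb Z\oplus\mathbb Z/(2u-1)$, and
$$A_n(p)\cong\mathbb Z^{\,2^nn!+b_n}\oplus\bigl(\mathbb Z/(2u-1)\bigr)^{(2^n-1)b_n}.$$
Thus (T) can fail, and the torsion need not be determined by the specializations to fields (take $u=5$).

Let $k$ be a quotient ring of $S$. A *cell layer over $k$* is a bimodule $\Delta\otimes_k\Delta^*$ on which $*$ acts by the flip. Here $\Delta$ is a left module, free of finite rank over $k$, and $\Delta^*$ is $\Delta$ made a right module by $*$.

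**Theorem B.** *Let $p$ be cyclotomic of degree $r$, let $I=pP$, and let $n\ge2$.*

1. *$A_n(p)$ is flat, respectively projective, over $S$ if and only if $P/\mathfrak a$ is.*
2. *If $\operatorname{Spec}S$ is connected, $A_n(p)$ is free if and only if $\mathfrak a=p_0P$ for a monic divisor $p_0$ of $p$. The rank is then $r^nn!+(\deg p_0)^nb_n$.*
3. *If $S$ is a domain and $p$ is split, then $A_n(p)$ is cellular if and only if (T) holds. Its quotient by its $S$-torsion is always cellular.*
4. *If $S$ is a principal ideal domain and $p$ is split, then $A_n(p)$ always has a finite filtration by $*$-stable ideals whose quotients are cell layers over $S$ or over residue fields of $S$.*

Over a field, $p_0=\gcd(p,\sigma(p))$ if $\mathfrak c=0$, and $p_0=1$ otherwise. This is the counterpart for algebras of the formulas in [SW].

Put $\mathfrak r=\{f\in P:\omega(fP)=0\}$. Thus $\sum_j a_jy^j\in\mathfrak r$ means that $\sum_ja_j\omega_{j+\ell}=0$ for all $\ell$. Here $\ell\in\mathbb Z$ in the quantum case, and $\ell\ge0$ in the degenerate case.

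**Theorem C.** *In the quantum case, for any ring $S\ne0$ and any $q$, the following are equivalent.*

- *(i) $\mathfrak r$ contains a monic polynomial $p\in S[y]$ of some degree $r\ge1$.*
- *(ii) There is an admissible polynomial.*

*In fact, given (i), the polynomial $y^r(p+q\,\sigma(p))$ is admissible. If $S$ is a field and $n\ge2$, these conditions are also equivalent to each of the following.*

- *(iii) The series $w^+(t)=\sum_{a\ge0}\omega_at^{-a}$ and $w^-(t)=\sum_{a\ge1}\omega_{-a}t^{-a}$ are rational, $w^-(t)=-w^+(t^{-1})$, and $w^+$ has no pole at $0$ or $\infty$.*
- *(iv) $\widehat A_n$ has a finite-dimensional module on which $e\ne0$.*

*In particular, Conjecture 7.11 of [G] is true.*

Write $\operatorname{Irr}$ for the set of isomorphism classes of finite-dimensional simple modules. The last theorem settles the point left open in [R].

**Theorem D.** *Let $S$ be any field and $n\ge2$, in either case. If $\mathfrak k\ne0$ or $\mathfrak r=0$, then $\operatorname{Irr}\widehat A_n=\operatorname{Irr}\widehat H_n$. Otherwise there is a bijection*
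$$\operatorname{Irr}\widehat A_n\ \longleftrightarrow\ \bigsqcup_{0\le m\le n,\ m\equiv n\ (2)}\operatorname{Irr}\widehat H_m .$$
*Here $\widehat H_0=S$, and the term $m=0$ is omitted if $\omega=0$.*

### 1.4. Method and quoted results

The proof in [G] compares the size of a spanning set with a rank, which cannot detect torsion. We instead prove a spanning theorem in which $P$ is replaced by any algebra satisfying certain two-strand conditions. We then apply it over the dual numbers to $P+\epsilon\mathfrak a$. The coefficient of $\epsilon$ describes the ideal generated by $\mathfrak a$ exactly.

The two-strand formulas are of the kind used in [AMR, WY]. The tower arguments in §3 follow the pattern of [HO, GH], and the recursion for words resembles the path bases of [EG].

We quote two results. Theorems A, C and D use only the first.

**(F1)** Let $S=\mathbb C$, let $r$ be odd, and let $p=\prod_{j=1}^r(y-u_j)$. In the degenerate case suppose that
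$$\sum_{a\ge0}\omega_at^{-a}=\tfrac12-t+\bigl(t+\tfrac12\bigr)\prod_j\frac{t+u_j}{t-u_j}.\tag{3}$$
In the quantum case suppose that $z\omega_0\ne0$, $\rho=-p(0)$, and
$$z\sum_{a\ge0}\omega_at^{-a}=-\rho^{-1}+\frac{zt^2}{t^2-1}-\Bigl(1+\frac{zt}{t^2-1}\Bigr)\frac{t^rp(t^{-1})}{p(t)}.\tag{4}$$
Then $p$ is admissible and $\dim A_n(p)=r^n(2n-1)!!$. See [AMR, Theorem A] and [GHM, RX, WY]. The normalization is that of [G, §§3–4].

**(F2)** Let $S$ be a domain and let $p$ be split. Then $H_n(p)$ is cellular. If $p$ is admissible, $J_n(p)$ is a cellular ideal of $A_n(p)$. An extension of a cellular algebra by a cellular ideal is cellular. See [G, Definition 6.2, Lemma 6.3 and the proof of Theorem 6.4].

## 2. Two strands

Products of submodules always denote spans of products.

**Lemma 2.1.** *In $\widehat A_2$ we have $\mathfrak ke=0$ and, for all $f\in P$,*
$$efe=\omega(f)e,\qquad gfe=\sigma(f)e,\qquad efg=e\,\sigma(f).$$

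*Proof.* In the degenerate case, $gy=xg+e-1$ and $xe=-ye$. In the quantum case, $gy=x(g-z+ze)$ and $xe=y^{-1}e$. Comparing with (1), induction gives $gfe=\sigma(f)e$ for $f\in S[y]$. Hence
$$e\,\sigma(y^a)\,e=egy^ae=\rho^{-1}\omega_ae\qquad(a\ge0).\tag{5}$$

In the degenerate case,
$$\sigma(y^{2a+1})=-y^{2a+1}-y^{2a}+\sum_{i=0}^{2a}(-1)^i\omega_{2a-i}y^i,$$
so (5) gives $\kappa_ae=0$.

In the quantum case, (2) and (5) give $ey^{-a}e=\omega_{-a}e$ by induction. The identity $g=x^{-1}gy+z-ze$ then gives $gy^{-a}e=\sigma(y^{-a})e$ by induction.

The third formula follows by applying $*$. ∎

In particular, $PeP$ is the ideal of $\widehat A_2$ generated by $e$. Let $Q$ be the commutative subalgebra spanned by the elements $f(y)h(x)$ with $f,h\in P$.

**Lemma 2.2.** *Each of the following equals $\widehat A_2$:*
$$Q+Qg+PeP,\qquad Q+PgP+PeP,\qquad PgPg+PgP+PeP,\qquad gPgP+PgP+PeP.$$

*Proof.* Work modulo $PeP$, so that $g^2=1+zg$. For $k\ge1$, induction gives
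$$gy^k=x^kg-\sum_{i=0}^{k-1}x^iy^{k-1-i}$$
in the degenerate case, and
$$gy^k=x^kg^{-1}-z\sum_{i=1}^{k-1}x^iy^{k-i},\qquad gy^{-k}=x^{-k}g+z\sum_{i=0}^{k-1}x^{-i}y^{i-k}$$
in the quantum case.

Thus $gy^k\in x^kg+Q$ for every allowed exponent $k$. Applying $*$ gives $gx^k\in y^kg+Q$. Hence $Q+Qg$ is a subalgebra, and so is everything. Also $Qg\subseteq PgP+Q$. This proves the first two expressions.

The module $M=PgPg+PgP$ is stable under left multiplication by $P$ and right multiplication by $g^{\pm1}$. It therefore contains $1$. By the displayed formulas and induction on $|k|$, it contains every $x^k$. Hence $M\supseteq Q+Qg$. This proves the third expression, and $*$ gives the fourth. ∎

Call an ideal $\mathfrak b\subseteq P$ **stable** if it contains $\mathfrak k$, $\sigma(\mathfrak b)$ and $\omega(\mathfrak b)$.

**Lemma 2.3.** *Suppose that $B=\widehat A_2$ and $\mathfrak b$ is stable, or that $B=\widehat H_2$ and $\mathfrak b$ is any ideal. Then*
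$$B\mathfrak bB=(\mathfrak bgPg+Pg\mathfrak bg)+(\mathfrak bgP+Pg\mathfrak b)+(\mathfrak beP+Pe\mathfrak b).$$
*The same holds with all products reversed.*

*Proof.* Call the right side $K$. Clearly $K\subseteq B\mathfrak bB$.

By Lemma 2.1, $B\mathfrak be=\mathfrak be$ and $e\mathfrak bB=e\mathfrak b$, and likewise with $P$ in place of $\mathfrak b$. Together with $g^2=1+zg-z\rho^{-1}e$, this gives $Kg\subseteq K$.

The third expression in Lemma 2.2 gives $\mathfrak bB\subseteq K$. Since $\mathfrak b$ commutes with $Q$, the second expression gives
$$B\mathfrak b=\mathfrak bQ+Pg\mathfrak b+Pe\mathfrak b\subseteq K.$$
The first expression now gives
$$B\mathfrak bB=B\mathfrak b+B\mathfrak bg+B\mathfrak beP\subseteq K.$$
Apply $*$ for the reversed statement. ∎

## 3. An abstract spanning theorem

In this section $\Lambda$ is a commutative $S$-algebra. Let $T$ be a $\Lambda$-algebra generated by a unital $\Lambda$-subalgebra $Y$ and by elements $g_i^{\pm1},e_i$ ($1\le i<n$) satisfying the BMW relations.

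For $k\ge1$, let $T_k$ be generated by $Y$ and the $g_i^{\pm1},e_i$ with $i<k$. Put $T_0=\Lambda1$. Let $L_k$ be the ideal of $T_k$ generated by the $e_i$ with $i<k$. We assume:

- **(Y1)** $Y$ commutes with $g_i,e_i$ for $i\ge2$.
- **(Y2)** $gYe\subseteq Ye$, $eYg\subseteq eY$ and $eYe\subseteq\Lambda e$.
- **(Y3)** $T_2=YgYg+YgY+YeY=gYgY+YgY+YeY$.

These hypotheses also hold in $T^{\mathrm{op}}$, so every conclusion has a mirror image. Note that $g_k,e_k$ commute with $T_{k-1}$. By §2, the hypotheses hold in every quotient of $\widehat A_n$, with $Y$ the image of $P$.

### 3.1. Words

A *word with $k$ slots* is a formal product of the symbols $g_i^{\pm1},e_i$ and of $k$ blanks $\square$. Filling the blanks defines a linear map $Y^{\otimes k}\to T$. We write $w^*$ for the reversed word. For a word or a family of words $\mathcal V$, we write $[\mathcal V]$ for the span of all its values.

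For $1\le j\le k$, put
$$C_{k,j}=g_{j-1}^{-1}\cdots g_1^{-1}\ \square\ g_1\cdots g_{k-1}.$$
Let $\mathcal H_m$ be the family of the $m!$ words $C_{m,j_m}\cdots C_{1,j_1}$, and let $\mathcal H_0=\{1\}$.

For $0\le m\le k$ with $m\equiv k\pmod2$, put
$$E^k_m=e_{m+1}e_{m+3}\cdots e_{k-1}.$$
Thus $E_k^k=1$, and $E^k_m$ commutes with $T_m$. Put $E_m^k=0$ for $m<0$. Repeated use of $e_ie_{i+1}e_i=e_i$ gives
$$E^k_mE^{k+1}_{m+1}E^k_m=E^k_m,\qquad\text{and hence}\qquad E_m^{k}E_{m+1}^{k+1}E_m^{k+2}=E_m^{k+2}.\tag{6}$$

Define indexed families of words by $\mathcal V_k^k=\{1\}$, $\mathcal V^k_{-1}=\emptyset$ and, for $0\le m<k$,
$$\mathcal V^k_m=\{v\,C_{m+1,j}E^{k-1}_{m+1}: v\in\mathcal V^{k-1}_{m+1},\ 1\le j\le m+1\}\ \sqcup\ \{v\,E^{k-1}_{m-1}:v\in\mathcal V^{k-1}_{m-1}\}.$$
Each word in $\mathcal V_m^k$ has $(k-m)/2$ slots. The cardinality of $\mathcal V_m^k$ is the number of partial matchings of $k$ points with $m$ points unmatched, since both satisfy the same recursion. Finally, put
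$$\mathcal W_n=\bigsqcup_m\ \{v_1\,h\,E^n_m\,v_2^*:\ v_1,v_2\in\mathcal V^n_m,\ h\in\mathcal H_m\}.$$
Every word in $\mathcal W_n$ has $n$ slots. Counting Brauer diagrams by their number of through strands gives $|\mathcal W_n|=(2n-1)!!$.

The part with $m=n$ is $\mathcal H_n$. Let $\mathcal W_n^+$ be the rest. It consists of $b_n$ words, each containing $e_{n-1}$.

### 3.2. Spanning

**Lemma 3.1.** *For $1\le k\le n$, we have $T_k=\sum_{j=1}^k[C_{k,j}]\,T_{k-1}+L_k$. Hence $T_k=[\mathcal H_k]+L_k$.*

*Proof.* The case $k=1$ is clear. Let $k\ge2$ and work modulo $L_k$. Put
$$t_i=g_i^{-1}=g_i-z,\qquad \beta_j=t_{j-1}\cdots t_1,\qquad N=Y\beta_k^{-1}T_{k-1}.$$
The module $M=\sum_{j=1}^k\beta_jN$ contains $1$, so it suffices to show that it is a left ideal. We have
$$t_i\beta_j=\begin{cases}\beta_jt_{i+1}&i\le j-2,\\ \beta_{j-1}-z\beta_j&i=j-1,\\ \beta_{j+1}&i=j,\\ \beta_jt_i&i>j.\end{cases}$$
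The first line gives $t_i\beta_k^{-1}=\beta_k^{-1}t_{i-1}$ for $2\le i<k$. So $N$ is stable under these $t_i$. It follows that $M$ is stable under all $t_i$ and $g_i$ with $i<k$.

Clearly $YN\subseteq N$. By (Y3), $Yt_1Yg_1\subseteq t_1Yg_1Y+Yg_1Y$. For $j\ge2$ this gives
$$Y\beta_jN=t_{j-1}\cdots t_2\,(Yt_1Yg_1)\,g_2\cdots g_{k-1}T_{k-1}\subseteq\beta_jN+N.\qquad∎$$

Put $Y_k=[C_{k,k}]$ and $\gamma_k=g_{k-1}^{-1}g_k^{-1}$. For $2\le k<n$, the BMW relations and (Y1) show that
$$\text{conjugation by }\gamma_k\text{ carries }(Y_{k-1},g_{k-1},e_{k-1})\text{ to }(Y_k,g_k,e_k).\tag{7}$$
So (Y2) holds for each triple $(Y_k,g_k,e_k)$.

**Lemma 3.2.** *For $1\le k<n$,*
$$T_{k+1}e_k=T_ke_k,\qquad e_kT_{k+1}=e_kT_k,\qquad e_kT_ke_k\subseteq T_{k-1}e_k,\qquad L_{k+1}=T_ke_kT_k.$$

*Proof.* For $k=1$ this follows from (Y2). For $k\ge2$, Lemma 3.1 and induction give
$$T_k=Y_kT_{k-1}+T_{k-1}g_{k-1}T_{k-1}+T_{k-1}e_{k-1}T_{k-1}.\tag{8}$$
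Now use (Y2) for $(Y_k,g_k,e_k)$ and the identities
$$g_kg_{k-1}e_k=e_{k-1}e_k,\quad g_ke_{k-1}e_k=g_{k-1}^{-1}e_k,\quad e_kg_{k-1}e_k=\rho e_k,\quad e_ke_{k-1}e_k=e_k.$$
They give $g_kT_ke_k\subseteq T_ke_k$ and $e_kT_ke_k\subseteq T_{k-1}e_k$. So $T_ke_k$ is a left ideal of $T_{k+1}$.

The second formula is the mirror image of the first. The last follows from these two, because the $e_i$ with $i\le k$ are conjugate in $T_{k+1}$. ∎

**Proposition 3.3.** *We have $T=[\mathcal W_n]$ and $L_n=[\mathcal W_n^+]$.*

*Proof.* We first prove, by induction on $k$, that
$$T_kE^k_m\subseteq[\mathcal V^k_m]E^k_mT_m+T_kE^k_{m-2}T_m.\tag{9}$$
This is trivial for $m=k$. Let $m\le k-2$, and put
$$E=E_m^k,\qquad E'=E^{k-1}_{m+1},\qquad E''=E^{k-1}_{m-1}.$$
Thus $E''=e_mE'$ if $m\ge1$, and $E''=0$ if $m=0$. Lemma 3.2 and (6) give
$$T_kE=T_{k-1}E=T_{k-1}E'E.$$
Lemmas 3.1 and 3.2 also give
$$E'T_{m+1}\subseteq\sum_j[C_{m+1,j}]E'T_m+T_mE''T_m,\qquad E''T_{m+1}=E''T_m.$$
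Apply the inductive hypothesis first to $E'$ and then to $E''$:
$$
\begin{aligned}
T_{k-1}E'&\subseteq[\mathcal V^{k-1}_{m+1}]E'T_{m+1}+T_{k-1}E''T_{m+1}\\
&\subseteq\sum_j[\mathcal V^{k-1}_{m+1}][C_{m+1,j}]E'T_m+T_{k-1}E''T_m\\
&\subseteq[\mathcal V^k_m]T_m+T_{k-1}E^{k-1}_{m-3}T_m .
\end{aligned}
$$
Multiply on the right by $E$, which commutes with $T_m$. The last term vanishes if $m<3$. If $m\ge3$, then
$$E^{k-1}_{m-3}E=E''e_{m-2}E=E''e_{m-2}E^k_{m-2}e_{m-2}\in T_kE^k_{m-2}T_m.$$
This proves (9).

Put $D_m=TE^n_mT$. By (9) and its mirror image,
$$D_m\subseteq[\mathcal V_m^n]\,T_mE^n_m\,[(\mathcal V_m^n)^*]+D_{m-2}.$$
We have $T_m=[\mathcal H_m]+L_m$ and $L_mE^n_m\subseteq D_{m-2}$. So $T_m$ may be replaced here by $[\mathcal H_m]$. Since $D_n=T$ and $D_{n-2}=L_n$, induction on $m$ finishes the proof. ∎

## 4. The affine algebra

Filling the slots with elements of $P$ defines a map
$$\Phi:\bigoplus_{w\in\mathcal W_n}P^{\otimes n}\longrightarrow\widehat A_n .$$
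It is surjective by Proposition 3.3. Basis theorems for $\widehat A_n$ go back to [N, AMR, GH]. We need one for our particular words and with no invertibility assumptions, so we deduce it from (F1).

**Proposition 4.1.** *If $\mathfrak k=0$, then $\Phi$ is bijective.*

*Proof.* The algebra and the map $\Phi$ commute with base change. So we may take $S$ to be the universal ring $U$. In the quantum and degenerate cases respectively, this is
$$\mathbb Z[q^{\pm1},\rho^{\pm1},\omega_0,\omega_1,\dots]/\bigl(\rho-\rho^{-1}-z(\omega_0-1)\bigr)\qquad\text{or}\qquad\mathbb Z[\omega_0,\omega_1,\dots]/(\kappa_0,\kappa_1,\dots).$$

**Claim.** Let $0\ne c\in U$. For every sufficiently large odd $r$, there are a homomorphism $\varphi:U\to\mathbb C$ with $\varphi(c)\ne0$ and a polynomial $p$ of degree $r$ satisfying the hypotheses of (F1).

*Quantum case.* The defining relation is linear in $\omega_0$ with coprime coefficients, so $U$ is a domain. It therefore embeds in
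$$U[z^{-1}]=\mathbb Z[q^{\pm1},z^{-1},\rho^{\pm1},\omega_1,\omega_2,\dots].$$
For a suitable $N$, choose complex values of $q,\rho,\omega_1,\dots,\omega_N$ at which $c\,\omega_0$ is defined and nonzero, with $z\neq0$. For odd $r>2N$, take
$$p=y^r+a_Ny^N+\dots+a_0,\qquad a_0=-\rho.$$
Then
$$\frac{t^rp(t^{-1})}{p(t)}=a_0+a_1t^{-1}+\dots+a_Nt^{-N}+O(t^{-N-1}).$$
The constant term of (4) is the defining relation of $U$. We can choose $a_1,\dots,a_N$ successively so that (4) gives the chosen values of $\omega_1,\dots,\omega_N$. Define the remaining $\varphi(\omega_a)$ by (4).

*Degenerate case.* We first show that $2$ is not a zero divisor in $U$. Modulo $2$ we have $\kappa_a\equiv\omega_{2a}+\omega_a^2$. This is monic of positive degree in $\omega_{2a}$, a variable absent from the reductions of the earlier $\kappa_b$. So the reductions form a regular sequence, and their syzygies are generated by the Koszul syzygies.

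Suppose $2f=\sum c_a\kappa_a$ in $\mathbb Z[\omega_0,\omega_1,\dots]$. Then $c_a=\sum_bs_{ab}\kappa_b+2c_a'$ for some finite alternating matrix $(s_{ab})$. Hence $f=\sum c_a'\kappa_a$, as required. It follows that $U$ embeds in
$$U[\tfrac12]=\mathbb Z[\tfrac12][\omega_0,\omega_2,\omega_4,\dots].$$

Let $\pi_k=\sum_ju_j^k$. The product in (3) equals $\exp\bigl(2\sum_{k\text{ odd}}\pi_kt^{-k}/k\bigr)$. So (3) gives
$$\omega_{2a}=\frac{2}{2a+1}\pi_{2a+1}+(\text{a polynomial in }\pi_1,\pi_3,\dots,\pi_{2a-1}).$$
The first $r$ power sums of $r$ complex numbers can be prescribed arbitrarily. Hence, for $r>2N$, so can $\omega_0,\omega_2,\dots,\omega_{2N}$. These parameters satisfy $\kappa_a=0$ by Lemma 2.1, because $e\ne0$ by (F1). This proves the claim.

Now suppose there is a relation
$$\sum c_{w,\alpha}\,w(y^{\alpha_1},\dots,y^{\alpha_n})=0$$
with some coefficient $c\ne0$. Apply the claim with $r$ so large that all exponents lie in one set of $r$ consecutive integers. Over $\mathbb C$, the map $\Phi$ induces a surjection $\bigoplus_w(P/pP)^{\otimes n}\to A_n(p)$. By (F1) the dimensions agree, so it is bijective. Any $r$ consecutive powers of $y$ are independent in $P/pP$ in the quantum case. In the degenerate case we take the set of exponents to be $\{0,\dots,r-1\}$. So the relation forces $\varphi(c)=0$, a contradiction. ∎

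The only word in $\mathcal W_2^+$ is $\square\,e\,\square$. Hence $f\mapsto fe$ is injective from $P$ to $\widehat A_2$ when $\mathfrak k=0$. Computing $g^2fe$, $egfe$ and $ehgfe$ over $S/\mathfrak k$, we obtain the following identities modulo $\mathfrak k$:
$$\sigma^2(f)=f+z\sigma(f)-z\rho^{-1}\omega(f),\qquad\omega(\sigma(f))=\rho^{-1}\omega(f),\qquad\omega(h\,\sigma(f))=\omega(\sigma(h)f).\tag{10}$$

**Lemma 4.2.** *The module $\mathfrak a$ is the smallest stable ideal containing $I$. If $I=pP$, then $\mathfrak a=(p,\sigma(p))+\mathfrak cP$.*

*Proof.* Let $f\in I$. In the degenerate case, (1) gives
$$\sigma(yf)\equiv-y\sigma(f)\pmod{I+\mathfrak cP}.$$
In the quantum case it gives
$$\sigma(y^{\pm1}f)\equiv y^{\mp1}\sigma(f)\pmod{I+\mathfrak cP}.$$
So $\mathfrak a$ is an ideal, and it has the stated generators when $I=pP$. By (10), $\sigma(\mathfrak a)\subseteq\mathfrak a$ and $\omega(\mathfrak a)\subseteq\mathfrak c$. Minimality is clear. ∎

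## 5. Proof of Theorem A

For an ideal $\mathfrak b\subseteq P$, let $\mathfrak b^{[n]}$ be the kernel of $P^{\otimes n}\to(P/\mathfrak b)^{\otimes n}$. It is spanned by the pure tensors with at least one factor in $\mathfrak b$.

**Proposition 5.1.** *Suppose that $B=\widehat A_n$ and $\mathfrak b$ is stable, or that $B=\widehat H_n$ and $\mathfrak b$ is any ideal. Then*
$$B\mathfrak bB=\sum_{w\in\mathcal W_n}w(\mathfrak b^{[n]}).$$

*Proof.* The inclusion $\supseteq$ is clear, and so is the case $n=1$. Let $\epsilon$ be a central variable with $\epsilon^2=0$. Put
$$\Lambda=S+\epsilon(\mathfrak b\cap S)\subseteq S[\epsilon].$$
Let $Y$ be the image of $P+\epsilon\mathfrak b$ in $B[\epsilon]$. It is a $\Lambda$-subalgebra. Let $T\subseteq B[\epsilon]$ be generated by $Y$ and the $g_i^{\pm1},e_i$. Then
$$T=B+\epsilon\,B\mathfrak bB,\qquad T_2=B_2+\epsilon\,B_2\mathfrak bB_2,$$
where $B_2$ is the image of $\widehat A_2$ in $B$.

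We check the hypotheses of §3. Condition (Y1) is clear. Condition (Y2) follows from Lemma 2.1 and stability, and is trivial if $e=0$. For (Y3), note that
$$YgYg=PgPg+\epsilon(\mathfrak bgPg+Pg\mathfrak bg),$$
and similarly for $gYgY$, $YgY$ and $YeY$. So the constant term of (Y3) is Lemma 2.2, and its coefficient of $\epsilon$ is Lemma 2.3.

By Proposition 3.3, every element of $T$ is a sum of elements
$$w(f_1+\epsilon h_1,\dots,f_n+\epsilon h_n)=w(f_1,\dots,f_n)+\epsilon\sum_iw(f_1,\dots,h_i,\dots,f_n),$$
with $w\in\mathcal W_n$, $f_i\in P$ and $h_i\in\mathfrak b$. (Scalars from $\Lambda$ can be absorbed in a slot.) Now take the coefficient of $\epsilon$. ∎

**Corollary 5.2.** *For every stable ideal $\mathfrak b$ and every ideal $I$, the map $\Phi$ induces isomorphisms*
$$\bigoplus_{w\in\mathcal W_n}(P/\mathfrak b)^{\otimes n}\cong A_n(\mathfrak b),\qquad\bigoplus_{w\in\mathcal H_n}(P/I)^{\otimes n}\cong H_n(I).$$

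*Proof.* In the first statement, neither side changes if we replace $S$ by $S/\mathfrak k$. Then Propositions 4.1 and 5.1 apply.

In the second statement we may also assume $\mathfrak k=0$. Indeed, the degenerate algebra $\widehat H_n$ does not depend on the $\omega_a$, so in that case we may set them all to zero. Propositions 4.1 and 3.3 give $\bigoplus_{\mathcal H_n}P^{\otimes n}\cong\widehat H_n$. Now apply Proposition 5.1, noting that the words in $\mathcal W_n^+$ vanish in $\widehat H_n$. ∎

**Lemma 5.3.** *In $A_n(I)$ we have $\mathfrak aJ_n(I)=0=J_n(I)\mathfrak a$.*

*Proof.* Use the notation of §3 for $T=A_n(I)$. By Lemma 3.2 and $*$, it suffices to show that $\mathfrak aT_ke_k=0$ for $1\le k<n$.

For $k=1$, Lemma 2.1 gives $\sigma(I)e=gIe=0$, $\omega(I)e=eIe=0$ and $\mathfrak ke=0$. Hence $\mathfrak ae=0$.

Let $k\ge2$. By induction $\mathfrak aT_{k-1}e_{k-1}=0$. Since $g_{k-1}e_k=g_k^{-1}e_{k-1}e_k$, we also have
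$$\mathfrak aT_{k-1}g_{k-1}e_k=g_k^{-1}\,\mathfrak aT_{k-1}e_{k-1}\,e_k=0.$$
This disposes of the last two terms of (8).

If $k\ge3$, then $\gamma_k$ commutes with $P$, and (7) gives
$$\mathfrak aY_ke_k=\gamma_k\,\mathfrak aY_{k-1}e_{k-1}\,\gamma_k^{-1}=0.$$
If $k=2$, Lemma 2.2 lets us replace the first term of (8) by $Q$. Then
$$\mathfrak aQe_2=Q\,\mathfrak a\,e_2e_1e_2=Qe_2\,\mathfrak ae_1\,e_2=0.\qquad∎$$

**Proof of part 1.** A word in $\mathcal H_n$ vanishes in $A_n(I)$ if one slot is filled from $I$. A word in $\mathcal W_n^+$ contains $e_{n-1}$, so by Lemma 5.3 it vanishes if one slot is filled from $\mathfrak a$. Hence $\Phi$ induces a map
$$\bigoplus_{w\in\mathcal H_n}(P/I)^{\otimes n}\ \oplus\bigoplus_{w\in\mathcal W_n^+}(P/\mathfrak a)^{\otimes n}\longrightarrow A_n(I).$$
By Proposition 3.3 it is surjective, and it maps the second summand onto $J_n(I)$.

Suppose $(\xi,\xi^+)$ lies in its kernel. Mapping to $H_n(I)$ gives $\xi=0$, by Corollary 5.2. Mapping to $A_n(\mathfrak a)$ then gives $\xi^+=0$, by Lemma 4.2 and Corollary 5.2.

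We will use the following observation three times. For a commutative $S$-algebra $R$ and $k\ge1$, inserting a tensor factor $1$ gives an injective map $R^{\otimes k}\to R^{\otimes(k+1)}$. Indeed, multiplying the new factor into an adjacent one is a left inverse. Applied to the word $\square\,e\,\square$, this gives $P/\mathfrak a\cong Pe=A_2(I)e$.

**Proof of part 2.** By part 1, $J_n(I)$ and $J_n(\mathfrak a)$ are both identified with $\bigoplus_{\mathcal W_n^+}(P/\mathfrak a)^{\otimes n}$, compatibly with the natural map. The fibre product is an extension of $H_n(I)$ by $J_n(\mathfrak a)$. So the natural map to it from $A_n(I)$ is bijective.

**Proof of part 3.** To $w=v_1hE_m^nv_2^*\in\mathcal W_n$ associate
$$w'=(v_1E^n_m)\,(C_{m+1,m+1}h)\,E^{n+1}_{m+1}\,(v_2E^n_m)^*\in\mathcal W_{n+1}.$$
This assignment is injective. It sends $\mathcal H_n$ into $\mathcal H_{n+1}$ and $\mathcal W_n^+$ into $\mathcal W_{n+1}^+$.

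Fill the new slot with $1$. Then $C_{m+1,m+1}$ becomes $1$, and by (6) the value of $w'$ is that of $w$. So, in the coordinates of part 1, the natural map is a direct sum of maps inserting a factor $1$. It is therefore injective.

**Proof of part 4.** For $a\in\widehat A_{n-2}$ we have
$$\eta a\eta=e_{n-1}e_{n-2}e_{n-1}\,a\,e_{n-2}=a\eta.$$
So $\eta$ is idempotent, and $a\mapsto a\eta$ is an algebra homomorphism $\widehat A_{n-2}\to\eta A_n(I)\eta$. It is surjective by Lemma 3.2, and factors through $A_{n-2}(\mathfrak a)$ by Lemma 5.3.

Since $\eta e_{n-1}=e_{n-1}$, it remains to show that $a\mapsto ae_{n-1}$ is injective on $A_{n-2}(\mathfrak a)$. For $v\in\mathcal V_m^{n-2}$, put
$$\tilde v=v\,E^{n-2}_m\,C_{m+1,m+1}\,E^{n-1}_{m+1}\in\mathcal V^n_m.$$
To $w=v_1hE^{n-2}_mv_2^*\in\mathcal W_{n-2}$ associate $\tilde w=\tilde v_1hE^n_m\tilde v_2^{\,*}\in\mathcal W_n^+$. This assignment is injective. With the two new slots filled with $1$, (6) shows that the value of $\tilde w$ is that of $we_{n-1}$. Injectivity follows as in part 3. ∎

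By part 1 and Lemma 4.2,
$$\text{a cyclotomic polynomial }p\text{ is admissible if and only if }pP\text{ is stable.}\tag{11}$$

## 6. Proof of Theorem B

Put $R=P/\mathfrak a$. The module $P/pP$ is free on $1,y,\dots,y^{r-1}$, and $R$ is a quotient of it. Since $b_n\ge1$ and $R$ is a direct summand of $R^{\otimes n}$, Theorem A shows that $R$ is a direct summand of $A_n(p)$.

**Part 1.** Flatness and projectivity pass to direct summands, tensor products and direct sums.

**Part 2.** Suppose $A_n(p)$ is free. Then $R$ is finitely generated and projective, of constant rank $d$. The elements $1,y,\dots,y^{d-1}$ form a basis of $R$ over every residue field. By Nakayama's lemma they span $R$, and so they form a basis. Hence $\mathfrak a=p_0P$ with $p_0$ monic of degree $d$, and $p_0$ divides $p$. The converse and the rank formula follow from Theorem A.

**Part 3.** The ideal
$$\mathfrak a'=\{f\in P:\ cf\in\mathfrak a\text{ for some }0\ne c\in S\}$$
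is stable, because $\sigma$ and $\omega$ are $S$-linear. Over the fraction field of $S$, the ideal $\mathfrak a$ is generated by a product $p_0$ of some of the linear factors of $p$. Since $P/p_0P$ is free, $\mathfrak a'=p_0P$. By (11), $p_0$ is admissible or equals $1$.

As an $S$-module, $R$ is the direct sum of $P/p_0P$ and its torsion submodule. By Theorem A, the torsion of $A_n(p)$ is therefore the kernel of $J_n(p)\to J_n(p_0)$. So $A_n(p)$ modulo torsion is an extension of $H_n(p)$ by $J_n(p_0)$, and it acts on this ideal through $A_n(p_0)$. It is cellular by (F2).

Condition (T) says that $R\cong A_2(p)e$ is torsion-free. If it holds, $A_n(p)$ has no torsion and so is cellular. Conversely, a cellular algebra is free, so its summand $R$ is torsion-free.

**Part 4.** A cellular algebra or cellular ideal over $k$ is filtered by cell layers over $k$. By (F2), it suffices to filter $J=J_n(p)$.

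Choose primes $\pi_1,\dots,\pi_\ell$ of $S$, with repetitions allowed, whose product kills the torsion of $R$. Put $c_i=\pi_1\cdots\pi_i$, and consider the $*$-stable ideals
$$J=c_0J\supseteq c_1J\supseteq\dots\supseteq c_\ell J\supseteq0.$$
By Theorem A, $c_\ell$ kills the torsion of $J$. So $c_\ell J\cong J_n(p_0)$ as a bimodule with involution, and (F2) applies to it.

Fix $i<\ell$ and put $\pi=\pi_{i+1}$. For an $S$-module $M$, put
$$F(M)=M/\{m:\ c_im\in c_{i+1}M\}\ \cong\ c_iM/c_{i+1}M.$$
Then $F(S/aS)=S/\pi S$ if $v_\pi(a)>v_\pi(c_i)$, and $F(S/aS)=0$ otherwise. Decompose $R$ into cyclic modules and use $S/aS\otimes S/bS=S/(a,b)$. This shows that $F(R^{\otimes n})=F(R)^{\otimes n}$ as quotients of $R^{\otimes n}$.

Now $F(R)=P/\mathfrak a_i$, where
$$\mathfrak a_i=\{f\in P:\ c_if\in\mathfrak a+c_{i+1}P\}.$$
This is a stable ideal containing $\mathfrak a$ and $\pi$. By Theorem A, $F(J)=J_n(\mathfrak a_i)$ as quotients of $J$. Hence $c_iJ/c_{i+1}J\cong J_n(\mathfrak a_i)$ as bimodules with involution.

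Over the field $S/\pi S$, the image of $\mathfrak a_i$ is generated by a monic divisor of $p$. This divisor is split, and by (11) it is admissible or equals $1$. So (F2) applies again. ∎

## 7. Proofs of Theorems C and D

If $\mathfrak k=0$, the last identity in (10) shows that $\sigma(\mathfrak r)\subseteq\mathfrak r$. Thus $\mathfrak r$ is stable.

We also record a fact about a field $S$. Suppose $e\ne0$ on a finite-dimensional $\widehat A_n$-module, and let $p$ be the minimal polynomial of $y$ on that module. For $f\in P$, the element $\omega(pf)e=epfe$ acts as zero. Together with Lemma 2.1, this shows that
$$\mathfrak k=0\quad\text{and}\quad p\in\mathfrak r.\tag{12}$$

### Proof of Theorem C

**(i) ⇒ (ii).** Put $h=p+q\sigma(p)$. Then $h\in\mathfrak r$. Since $\omega(p)=0$ and $1+qz=q^2$, (10) gives
$$\sigma(h)=\sigma(p)+q\bigl(p+z\sigma(p)\bigr)=qh.$$
By Lemma 4.2, the ideal $hP$ is stable. By (2), $y^rh$ is a monic polynomial of degree $2r$ whose constant term is the unit $q\rho$. So $y^rh$ is admissible by (11).

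**(ii) ⇒ (i).** If $p$ is admissible, then $\omega(pP)\subseteq pP\cap S=0$ by (11).

Now let $S$ be a field.

**(ii) ⇒ (iv).** For admissible $p$, Theorem A shows that $A_n(p)$ is finite-dimensional and that $J_n(p)\ne0$. As $e$ generates $J_n(p)$, it acts nontrivially on the regular module.

**(iv) ⇒ (i).** This is (12).

**(i) ⇔ (iii).** For a polynomial $p$, the condition $p\in\mathfrak r$ says that $p(t)\sum_{a\in\mathbb Z}\omega_at^{-a}=0$ as a formal series. Equivalently,
$$p(t)\sum_{a\ge0}\omega_at^{-a}=-p(t)\sum_{a\ge1}\omega_{-a}t^a.\tag{13}$$
Suppose (i) holds. The left side of (13) involves only powers $t^j$ with $j\le r$, and the right side only powers with $j\ge1$. So both sides equal a polynomial $N(t)$. Hence $w^+(t)=N(t)/p(t)=-w^-(t^{-1})$ as rational functions. The two series are the expansions of this function at $\infty$ and at $0$, so it has no pole at either point.

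Conversely, suppose (iii) holds. Write $w^+=N/p$ with $p$ monic of positive degree. Then both sides of (13) equal $N$, so $p\in\mathfrak r$.

Over an algebraically closed field every cyclotomic polynomial splits. Conditions (i)–(iv) are then the four conditions of [G, Theorem 7.9]. We made no assumption on $q$, so the conjecture follows. ∎

### Proof of Theorem D

The first assertion follows from (12). Assume from now on that $\mathfrak k=0$ and $\mathfrak r\ne0$.

*Step 1: every nonzero ideal $hP$ contains a nonzero stable ideal.* In the degenerate case put $\bar y=-y$ and $\theta=y^2$. In the quantum case put $\bar y=y^{-1}$ and $\theta=y+y^{-1}$. By (1), $\sigma(\theta f)=\theta\sigma(f)$ for $f\in\mathfrak r$. The element $h(y)h(\bar y)$ is a polynomial in $\theta$. Hence $h(y)h(\bar y)\,\mathfrak r$ is stable.

*Step 2: the case $n=2$.* Let $M$ be simple with $eM\ne0$. Then $M$ is a quotient of $\widehat A_2e\cong P$. Also $(PeP)M=M$, so $(PeP)^2\ne0$ and $\omega\ne0$.

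Conversely, suppose $\omega\ne0$. Then $\mathfrak r$ is a proper submodule of $P$. If $f\notin\mathfrak r$, then $ehfe$ is a nonzero multiple of $e$ for some $h\in P$, so $f$ generates $P$. Hence $P/\mathfrak r$ is the unique simple quotient of $P$. It is finite-dimensional, and $e$ acts nontrivially on it. This proves the theorem for $n=2$.

*Step 3: the case $n\ge3$.* We use idempotent truncation, as in [R]. The idempotent $\eta$ generates $J_n(0)$. By Theorem A(4) with $I=0$, we have $\eta\widehat A_n\eta\cong\widehat A_{n-2}$. So $M\mapsto\eta M$ is a bijection from the simple $\widehat A_n$-modules with $eM\ne0$ to the simple $\widehat A_{n-2}$-modules. Here modules of any dimension are allowed.

We claim that $M$ is finite-dimensional whenever $\eta M$ is. In that case $\eta M$ is killed by a nonzero polynomial in $y$. By Step 1, it is a module over $A_{n-2}(\mathfrak b)$ for some nonzero stable ideal $\mathfrak b$. Theorem A(4) gives
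$$A_{n-2}(\mathfrak b)\cong\eta A_n(\mathfrak b)\eta .$$
So there is a simple $A_n(\mathfrak b)$-module $M'$ with $\eta M'\cong\eta M$. Then $M\cong M'$. The algebra $A_n(\mathfrak b)$ is finite-dimensional by Theorem A(1), which proves the claim.

Thus $\operatorname{Irr}\widehat A_n$ is in bijection with $\operatorname{Irr}\widehat H_n\sqcup\operatorname{Irr}\widehat A_{n-2}$. Since $\widehat A_1=\widehat H_1$, induction completes the proof. ∎
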